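\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{\bf\Large The Size Spectrum of Maximal Intersecting Families\\ with Given Covering Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $s\ge2$, we study the set of all sizes of maximal intersecting families $\F\subseteq\binom{[n]}k$ with covering number at least $s$. As $k$ and $n/k$ tend to infinity, almost every integer up to the maximum is such a size if $n=o(k^{s+1})$, and almost none is if $n/k^{s+1}\to\infty$. For large $k$ and $Ck\le n\le k^{s+1}$, we also find the order of the depth below the maximum at which the gaps stop and every integer starts to occur. When $n$ is linear in $k$, the last gap lies $2^{\Theta(\alpha(k))}\binom{n-k-1}{k-1}$ below the Erd\H{o}s--Ko--Rado bound, where $\alpha$ is the inverse Ackermann function. Families of prescribed size are built from order ideals of $\mathbb N^m$. The gaps come from a stability lemma and from a bound on the number of scales at which a family of small sets can have minimal covers.
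\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $\mathbb N=\{0,1,\ldots\}$, and let $\binom Vk$ be the collection of $k$-subsets of $V$. A family $\F\subseteq\binom{[n]}k$ is \emph{intersecting} if it has no two disjoint members. It is \emph{maximal} if adding any other $k$-subset of $[n]$ destroys this property. A \emph{cover} of a family is a set that meets all its members, and the \emph{covering number} $\tau$ is the least size of a cover.

The two largest sizes of maximal intersecting families are classical.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]
For $n\ge2k$, an intersecting subfamily of $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

\begin{thm}[Hilton--Milner \cite{HM}]
For $n>2k$, an intersecting subfamily of $\binom{[n]}k$ with $\tau\ge2$ has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

Further terms of the decreasing list of sizes were found by Han and Kohayakawa \cite{HK}, Kostochka and Mubayi \cite{KM}, Huang and Peng \cite{HP}, and Kupavskii \cite{Ku3}. A parallel line of work prescribes the covering number. Define
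\[
S_s(n,k)=\Bigl\{|\F|:\ \F\subseteq\tbinom{[n]}k\text{ is maximal intersecting},\ \tau(\F)\ge s\Bigr\},
\]
and put $f(n,k,s)=\max S_s(n,k)$. Frankl \cite{F80} found $f(n,k,3)$ for large $n$, and Frankl, Ota and Tokushige \cite{FOT} studied larger $s$. The value of $f(n,k,3)$ for all $n>2k$ is due to Frankl and Wang \cite{FW,FW1}, and independently to Kupavskii \cite{Ku2} for $k\ge100$. Recently Zhang \cite{Zh} determined the second largest element of $S_3(n,k)$, and hence the first gap in this set.

These results describe the beginning of the list. We ask how far the gaps continue, and what the list looks like after they stop.

\subsection{The density of the spectrum}

Our first result gives the threshold up to which nearly all conceivable sizes occur.

\begin{thm}[Density threshold]\label{thm:density}
Fix $s\ge2$, and let $k\to\infty$ and $n/k\to\infty$. Then
\[
\frac{|S_s(n,k)|}{f(n,k,s)}\longrightarrow
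\begin{cases}
1,& n/k^{s+1}\to0,\\
0,& n/k^{s+1}\to\infty.
\end{cases}
\]
\end{thm}

\subsection{The last gap}

We measure sizes on the following scale. For $1\le x\le k$, let
\[
\Phi(x)=\sum_{i=0}^{s-1}(-1)^i\binom{s-1}i\binom{n-1-ix}{k-1}
\]
be the number of $(k-1)$-subsets of an $(n-1)$-set meeting each of $s-1$ disjoint $x$-sets. Put $\Phi(x)=0$ for $x\le0$. We shall see that $f(n,k,s)$ is at least $\Phi(k-s+1)$ and is asymptotic to $\Phi(k)$.

Let $A_1(x)=2x$, and let $A_{j+1}(x)$ be the result of applying $A_j$ to $x$ a total of $x$ times. The \emph{inverse Ackermann function} is $\alpha(k)=\min\{j:A_j(3)\ge k\}$. Put
\[
\lambda=\min\{k,\,n/k\},\qquad
\delta=\alpha(k)+\sqrt\lambda+\sqrt{n/k^{s-1}}.
\]

\begin{thm}[The last gap]\label{thm:main}
For every $s\ge2$ and $\varepsilon>0$ there are $c,C>0$ such that the following hold whenever $k\ge C$ and $Ck\le n\le k^{s+1}$.
\begin{enumerate}
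\item[\rm(i)] Every integer $z$ with $\varepsilon\Phi(k)\le z\le\Phi(k-\lceil C\delta\rceil)$ is the size of a maximal intersecting family in $\binom{[n]}k$ with covering number exactly $s$.
\item[\rm(ii)] Some integer $z$ with $\frac12\Phi(k)\le z\le\Phi(k-\lceil c\delta\rceil)$ does not belong to $S_s(n,k)$.
\end{enumerate}
\end{thm}

Thus the \emph{last gap} $z^*$, by which we mean the least integer $z\ge\Phi(k)/2$ outside $S_s(n,k)$, lies at $\Phi(k-\Theta(\delta))$. For $s=3$, the case considered in \cite{Zh}, there are four regimes:
\[
\delta\asymp
\begin{cases}
\alpha(k),& Ck\le n\le k\,\alpha(k)^2,\\
\sqrt{n/k},& k\,\alpha(k)^2\le n\le k^2,\\
\sqrt k,& k^2\le n\le k^3,\\
\sqrt n/k,& k^3\le n\le k^4.
\end{cases}
\]
For any fixed $s$, if $n/k$ stays between two sufficiently large constants and $k\to\infty$, the theorem says that
\[
\binom{n-1}{k-1}-z^*=2^{\Theta(\alpha(k))}\binom{n-k-1}{k-1}.
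\]
So gaps persist beyond every constant multiple of the Hilton--Milner deficit, although only just. We do not determine the constants, and our construction needs too many points to treat $2k<n<Ck$.

The closest earlier result of this kind that we know concerns antichains: Griggs, Kalinowski, Leck, Roberts and Schmitz \cite{GKLRS} described the sizes of maximal antichains in the Boolean lattice and located their last gap.

\subsection{Proof strategy and organization}

For part (i) we start from the block construction of Erd\H{o}s and Lov\'asz \cite{EL}. We attach to it set systems that encode order ideals of $\mathbb N^m$, in the way that polarization encodes monomial ideals. Incomparable vectors can be switched on and off independently, so they serve as digits of the size. To reach every integer we need such vectors in all large degrees below $k$, and about $\alpha(k)$ coordinates suffice for this.

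For part (ii) we show that, in a large family, the members avoiding a suitable point are grouped around a few large cores. The terms $\sqrt\lambda$ and $\sqrt{n/k^{s-1}}$ then come from the integrality of the core sizes and of the number of smallest covers. The term $\alpha(k)$ comes from finding a long range of sizes in which no minimal covers occur. This last argument is related to the gaps among satisfaction probabilities of bounded-width formulas found by Akmal and Williams \cite{AW} and Tantau \cite{Ta}.

Section~2 collects estimates. Section~3 finds the cores, Section~4 produces the gaps, and Section~5 contains the construction. The two theorems are deduced in Section~6.

From now on $s$ is fixed and $\lambda$ is sufficiently large in terms of $s$ and $\varepsilon$. Constants implicit in $O$, $\gtrsim$ and $\asymp$ depend only on $s$, unless we say otherwise.

\section{Some Preliminary Estimates}

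\subsection{Random sets}

Put
\[
t=s-1,\quad V=[n]\setminus\{1\},\quad N=n-1,\quad r=k-1,\quad M=\binom Nr,\quad p=\frac kn.
\]
Let $X$ be a uniformly random $r$-subset of $V$, and let $q_y$ be the probability that it misses a given $y$-set. Set
\[
q=q_k,\qquad a=\lambda p=\min\{1,kp\},\qquad u=pqa^{t-1}M,\qquad
\rho=\begin{cases}p,&t=1,\\1/\lambda,&t\ge2.\end{cases}
\]
For $\B\subseteq\binom Vk$, let $\cov(\B)$ be the number of $r$-subsets of $V$ that cover $\B$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[\rm(i)] If $y+y'\le N/2$, then $q_{y+y'}=q_y\exp(-\Theta(py'))$.
\item[\rm(ii)] Let $R,T,Y_1,\ldots,Y_e$ be disjoint sets of total size at most $N/2$, with $|R|,e=O(1)$. The probability that $X$ contains $R$, misses $T$ and meets every $Y_i$ is
$\asymp p^{|R|}q_{|T|}\prod_i\min\{1,p|Y_i|\}$.
\item[\rm(iii)] Given the trace of $X$ on at most $N/2$ points, any $j$ further points all lie in $X$ with probability at most $(2p)^j$.
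\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $q_{y+1}/q_y=1-r/(N-y)$, and (iii) from $r/N\le p$. In (ii), the first two conditions have probability $\asymp p^{|R|}q_{|T|}$. Given them, the rest of $X$ is uniform with density $\asymp p$. Order each $Y_i$. The probability that the first point of $X$ in $Y_i$ is in position $b_i$ for every $i$ is $\asymp p^e\exp(-\Theta(p\sum b_i))$. Now sum over the $b_i$.
\end{proof}

Let $\Phi(x_1,\ldots,x_t)$ count the $r$-sets meeting $t$ disjoint sets of sizes $x_1,\ldots,x_t$. Classifying by first points as above gives
\begin{equation}\label{eq:first}
\Phi(x_1,\ldots,x_t)=\sum_{1\le b_i\le x_i}\binom{N-b_1-\cdots-b_t}{r-t}.
\end{equation}
The summand decreases in each $b_i$. This and Lemma~\ref{lem:basic} give
\begin{equation}\label{eq:Phi}
\Phi(x)\ge(x/k)^t\Phi(k)\quad(1\le x\le k),\qquad \Phi(k)\asymp a^tM.
\end{equation}

\begin{lem}\label{lem:linear}
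There is $u_0\asymp u$ such that, whenever $0\le d_i\le\Delta\le\lambda/2$,
\[
\Phi(k-d_1,\ldots,k-d_t)=\Phi(k)-u_0\sum_i d_i+O(\Delta^2\rho u).
\]
Also $\Phi(x)-\Phi(x-1)\gtrsim u$ for $k/2\le x\le k$.
\end{lem}
\begin{proof}
A first difference of $\Phi$ counts the $r$-sets whose trace on one of the $t$ sets is a prescribed point and which meet the others. By Lemma~\ref{lem:basic} it is $\asymp u$ in the first range and $\gtrsim u$ in the second. A second difference prescribes two points. It is $O(pu)$ if they lie in the same set, and $O(p^2qa^{t-2}M)=O(u/\lambda)$ otherwise.
\end{proof}

\subsection{Branching}

We use the branching argument of \cite{EL}. If $\B$ is $k$-uniform and $\tau(\B)\ge j$, there is a list of at most $k^j$ sets of size $j$ such that every cover contains one of them. To obtain it, repeatedly take a member avoiding the points chosen so far and choose one of its points. Hence a uniformly random set of density at most $2p$ covers $\B$ with probability at most
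\begin{equation}\label{eq:branch}
\min\{1,(2kp)^j\}=O(a^j).
\end{equation}
For large $n$ we need a finer count. Put $h=\binom{N-t}{r-t}\asymp p^tM$.

\begin{lem}\label{lem:integer}
Let $kp\le1$, let $\B\subseteq\binom Vk$ satisfy $\tau(\B)\ge t$, and let $\mathcal K$ be a family of sets of size at most $k$. Call a set \emph{relevant} if it covers $\B$ and misses a member of $\mathcal K$. Suppose that every relevant set contains one of $L$ listed $t$-sets. Then the number of relevant $r$-sets is $\nu h+O(Lkph)$ for an integer $0\le\nu\le L$.
\end{lem}
\begin{proof}
Let $\nu$ count the relevant $t$-sets, all of which are listed. A listed subset $S$ of a relevant set is either relevant or not a cover. In the latter case only $O(kph)$ of its $h$ supersets of size $r$ are covers.

If $S$ is relevant, fix $K\in\mathcal K$ missed by $S$, and for each $v\in S$ fix $E_v\in\B$ avoiding $S\setminus\{v\}$. All but $O(kph)$ supersets of $S$ miss $K$ and every $E_v\setminus S$. These supersets are relevant. They contain no other cover $S'$ of size $t$, since $S'$ would miss $E_v$ for $v\in S\setminus S'$. So no set is counted twice.
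\end{proof}

\subsection{Decreasing sequences}

It is well known that controlled decreasing sequences in $\mathbb N^d$ have Ackermannian length; see \cite{FFSS}. We prove the two forms that we need. Sequences here are strictly decreasing in the lexicographic order.

\begin{lem}\label{lem:ack}
\begin{enumerate}
\item[\rm(i)] If $\mu\ge\alpha(k)+2$, there is a decreasing sequence $(v_i)_{9\le i\le k}$ in $\mathbb N^\mu$ in which all entries of $v_i$ are less than $\sqrt i$.
\item[\rm(ii)] Let $x_{i+1}=A_3(x_i)$. If $v_0,\ldots,v_w$ is decreasing in $\mathbb N^d$ and all entries of $v_i$ are less than $x_i$, then $x_{w+1}\le A_{d+3}(x_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $B_0(i)=i+1$, and obtain $B_{d+1}(i)$ by applying $B_d$ to $i$ a total of $\lfloor\sqrt i\rfloor$ times. By induction on $d$, there is a decreasing sequence in $\mathbb N^d$ with the required bound, indexed by $i,\ldots,B_d(i)-1$: let the first coordinate run from $\lfloor\sqrt i\rfloor-1$ down to $0$. We have $B_2(i)\ge i+\lfloor\sqrt i\rfloor^2$, so $B_3(x^2)\ge4x^2$ for $x\ge3$. Induction gives $B_{d+2}(x^2)\ge A_d(x)^2$, whence $B_\mu(9)>k$.

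(ii) For $d=0$ we have $w=0$. For $d>0$ the sequence splits into at most $x_0$ runs with constant first coordinate. Apply the induction hypothesis to each run.
\end{proof}

\section{Reduction to Families with Large Cores}

\subsection{The hub}

We first find a point lying in nearly all members. As in \cite{Ku1}, we combine a junta approximation with the Kruskal--Katona theorem.

\begin{thm}[Dinur--Friedgut \cite{DF}]\label{thm:DF}
For every $\ell\ge2$ there are $j(\ell)$ and $c(\ell)$ with the following property. If $j(\ell)<k<n/2$ and $\F\subseteq\binom{[n]}k$ is intersecting with $|\F|\ge c(\ell)\binom{n-\ell}{k-\ell}$, then there are a set $J$ of at most $j(\ell)$ points and an intersecting family $\mathcal J\subseteq2^J$ such that $F\cap J\in\mathcal J$ for all but at most $c(\ell)\binom{n-\ell}{k-\ell}$ members $F$ of $\F$.
\end{thm}

\begin{thm}[Kruskal--Katona, in the form of Lov\'asz \cite{Lo}]\label{thm:KK}
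If a family of $b$-sets has $\binom yb$ members, where $y\ge b$ is real, then for $j\le b$ at least $\binom yj$ sets of size $j$ are contained in its members.
\end{thm}

\begin{lem}\label{lem:hub}
Let $\F$ be maximal intersecting with $\tau(\F)\ge s$ and $|\F|\ge\varepsilon\Phi(k)$. After relabeling, the family $\B=\{F\in\F:1\notin F\}$ satisfies
\[
\tau(\B)\ge t,\qquad |\F|=\cov(\B)+|\B|,\qquad |\B|=O(p^{t+2})\,(M-|\F|).
\]
\end{lem}
\begin{proof}
The first two assertions hold for any labeling. Apply Theorem~\ref{thm:DF} with $\ell=t+5$, so that there are $O(p^{t+4}M)$ exceptions. The members avoiding a given pair of points have covering number at least $t-1$. By \eqref{eq:branch}, the pair therefore lies in $O(pa^{t-1}M)=O(\Phi(k)/\lambda)$ members. Since $\lambda$ is large, $\mathcal J$ must contain a singleton, say $\{1\}$. Then $|\B|=O(p^{t+4}M)$.

Write $|\B|=\binom y{N-k}$. The last bound gives $y\le N-t-3$. Theorem~\ref{thm:KK}, applied to the complements in $V$, gives $M-\cov(\B)\ge\binom yr$. The ratio $\binom y{N-k}/\binom yr$ increases with $y$ and is $O(p^{t+2})$ at $y=N-t-3$. Hence $|\B|=O(p^{t+2})(M-|\F|+|\B|)$, and the result follows.
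\end{proof}

\subsection{Stability}

The \emph{core} of a family is the intersection of its members. The following lemma is in the spirit of the structural results in \cite{FOT,KM}. We need it uniformly in $n$.

\begin{lem}\label{lem:stability}
There is $c_1>0$ with the following property. Let $\B\subseteq\binom Vk$ and $\tau(\B)\ge t$. Then $\cov(\B)\le\Phi(k)$. If $\cov(\B)\ge\Phi(k)-\Delta u$ with $1\le\Delta\le c_1\lambda$, then $\B$ splits into nonempty families $\B_1,\ldots,\B_t$ whose cores $K_1,\ldots,K_t$ are pairwise disjoint and have size $k-O(\Delta)$.
\end{lem}
\begin{proof}
We search for points of $X$ in $t$ rounds. In each round we select a member of $\B$ avoiding the points found so far. We inspect its uninspected points, followed if necessary by arbitrary uninspected \emph{extra} points, until a point of $X$ is found or $k$ points have been inspected in this round. The search \emph{succeeds} if every round finds a point.

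By symmetry, the probability of success is $\Phi(k)/M$ whatever choices we make. If $X$ covers $\B$, the search succeeds. This proves the first assertion. Under the hypothesis of the second, it shows that the event
\[
\EE=\{\text{the search succeeds and $X$ does not cover $\B$}\}
\]
always has probability at most $\Delta pqa^{t-1}$.

Suppose that $E_1,\ldots,E_j\in\B$, $j<t$, have \emph{private} subsets $P_i\subseteq E_i$, each of size at least $0.9k$ and disjoint from the other $E_l$. We may use $E_i$ in round $i$, as long as this is allowed, and begin by inspecting $P_i$ in a uniformly random order. Call this start \emph{regular} if each of the $j$ rounds finds its point in a position belonging to $(\lambda/4,\lambda/2]$. A regular start has probability $\asymp a^j$. Given a regular start and the positions, the inspected sequences are independent and uniform. In particular, the set $S$ of found points is a uniform transversal of $P_1,\ldots,P_j$. Only $O(1/p)$ points have been inspected, so the estimates of Lemma~\ref{lem:basic}(ii) remain valid for the other points.

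\medskip\noindent\textbf{Step 1:} \emph{nearly disjoint members.}
Put $\gamma_j=4^{j-t}/100$. We find $E_1,\ldots,E_t\in\B$ such that each $E_j$ has at most $\gamma_jk$ points in the union of its predecessors. Suppose that $E_1,\ldots,E_j$ have been chosen, $1\le j<t$, and no choice of $E_{j+1}$ exists. At most $\gamma_{j+1}k/3$ points lie in two of the chosen sets. Let $P_i$ consist of the other points of $E_i$. Then every member of $\B$ has $\gtrsim k$ points in $\bigcup P_i$.

After a regular start, select a member $E$ that avoids $S$ and depends only on $S$. The number of inspected points of $E$ has mean $\gtrsim\lambda$ and is at most $t\lambda$. So it is $\gtrsim\lambda$ with probability $\gtrsim1$. In that case round $j+1$ has $\gtrsim\lambda$ extra points, and with probability $\gtrsim qa$ the set $X$ misses $E$ but contains an extra point. Each later round finds a point with probability $\gtrsim a$. Thus $\Pr(\EE)\gtrsim qa^t=\lambda pqa^{t-1}$, which is impossible if $c_1$ is small.

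\medskip\noindent\textbf{Step 2:} \emph{the last round.}
Let $P_i$ now be the set of points of $E_i$ lying in none of the other $t-1$ sets. Fix $i$. Make a regular start with the sets $E_l$, $l\ne i$, and use $E_i$ in the last round. Let $K(S)$ be the core of the members avoiding $S$.

If one of these members $E$ has $|E_i\setminus E|\ge\lambda$, then $X$ misses $E$ and meets $E_i$ with probability $\gtrsim qa=pq\lambda$. Otherwise, for each $v\in E_i\setminus K(S)$, choose such a member $E$ omitting $v$. The event that $X\cap E_i=\{v\}$ and $X\cap E=\emptyset$ has probability $\gtrsim pq$, and these events are disjoint for different $v$. All the events just described imply $\EE$. Therefore
\begin{equation}\label{eq:mean}
\mathbb E_S\min\{|E_i\setminus K(S)|,\lambda\}=O(\Delta).
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{the cores.}
Put each $E\in\B$ into a family $\B_i$ for which $|E\cap P_i|$ is largest. Then $E_i\in\B_i$. A member of $\B_i$ has at most $k/2$ points in each $P_l$ with $l\ne i$, so it avoids $S$ with probability at least $3^{1-t}$. Hence each point of $E_i\setminus K_i$ lies outside $K(S)$ with at least this probability. By \eqref{eq:mean}, every subset of $E_i\setminus K_i$ of size at most $\lambda$ has size $O(\Delta)$. For small $c_1$ this gives $|E_i\setminus K_i|=O(\Delta)$. A point common to two cores would give a cover of size $t-1$, so the cores are disjoint.
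\end{proof}

\section{Three Sources of Gaps}

Assume throughout this section that $n\le k^{s+1}$. We say that there is a \emph{gap at depth $d$} if
\[
I_d=[\Phi(k-d-2),\Phi(k-d)]
\]
contains an integer outside $S_s(n,k)$. We only use values of $d$ for which $d/k$ is small. Thus $I_d$ lies above $\Phi(k)/2$ by \eqref{eq:Phi}, and has length $\gtrsim u$ by Lemma~\ref{lem:linear}. Below, $\F$ is a maximal intersecting family with $\tau(\F)\ge s$ and $|\F|\in I_d$, and $\B$ is given by Lemma~\ref{lem:hub}. We have
\begin{equation}\label{eq:loss}
M-\cov(\B)\le2(M-|\F|)\le2tq_{k-d-2}M.
\end{equation}

\subsection{Integrality of the core sizes}

Suppose that $1\le d\le c_2\lambda$, where $c_2$ is a small constant. Then $|\B|=O(p^{t+2}qM)=O(p^2u)$, and Lemma~\ref{lem:stability} applies with $\Delta=O(d)$. Call a cover of $\B$ \emph{special} if it misses some core $K_i$. Then
\begin{equation}\label{eq:special}
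|\F|=\Phi(|K_1|,\ldots,|K_t|)+\#\{\text{special $r$-sets}\}+|\B|.
\end{equation}
A cover missing $K_i$ contains one of $O(d^2)$ pairs. Indeed, it contains a point $v\in E\setminus K_i$ for a fixed $E\in\B_i$, and a point of $E'\setminus K_i$ for a fixed $E'\in\B_i$ omitting $v$.

\begin{prop}\label{prop:gap1}
There is a gap at some depth $d\asymp\rho^{-1/2}$.
\end{prop}
\begin{proof}
Take $d=\lfloor c\rho^{-1/2}\rfloor$ with $c$ small. Then $d\le c_2\lambda$; for $t=1$ this uses $n\le k^3$. The set $X$ contains a given pair and misses $K_i$ with probability $O(p^2q)$. If $t\ge2$, it then covers the members avoiding the pair with probability $O(a^{t-2})$, by \eqref{eq:branch}. So there are $O(d^2\rho u)$ special $r$-sets.

By \eqref{eq:special} and Lemma~\ref{lem:linear}, the number $\Phi(k)-|\F|$ is within $O((c^2+p^2)u)\le u_0/10$ of a multiple of $u_0$. The same lemma shows that $I_d$ has length at least $3u_0/2$. Hence it contains an integer without this property.
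\end{proof}

\subsection{Integrality of the number of smallest covers}

\begin{prop}\label{prop:gap2}
There is $C_1$ such that, if $t\ge2$ and $n\ge C_1k^s$, there is a gap at some depth $d\asymp\sqrt{n/k^t}$.
\end{prop}
\begin{proof}
Here $\lambda=k$ and $u\asymp k^{t-1}h$. Take $d=\lfloor c\sqrt{n/k^t}\rfloor\le c_2k$, so that $d^2k^{t-1}p\le c^2$. Fix a subinterval $I\subseteq I_d$ of length $2h$, and suppose that $|\F|\in I$. Put $x_i=|K_i|$.

Branching $t-2$ more times from the pairs above gives $O(d^2k^{t-2})$ sets of size $t$, one of which lies in every special cover. By Lemma~\ref{lem:integer}, there are $\nu h+O(c^2h)$ special $r$-sets, where $\nu=O(d^2k^{t-2})$ is an integer.

Let $\kappa=(r-t)/(N-t)$. For $t\le y\le tk$ we have $\binom{N-y}{r-t}=h(1-\kappa(y-t)+O(k^2p^2))$. Since $k^{t+2}p^2\le C_1^{-2}$, formula \eqref{eq:first} gives
\[
\Phi(x_1,\ldots,x_t)=x_1\cdots x_t\,h_{\F}+O(h/C_1^2),\qquad
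h_{\F}=h\Bigl(1-\frac\kappa2\sum_i(x_i-1)\Bigr).
\]
By the estimates in the preceding proof, $\sum x_i$ varies by $O(d^2/k)$ among families with size in $I$. Fix the value $h_0$ of $h_{\F}$ for one such family. Then $h_{\F}=h_0+O(d^2ph/k)$ for all of them, and $h=h_0+O(kph)$. Substituting into \eqref{eq:special}, we get
\[
|\F|=(x_1\cdots x_t+\nu)h_0+O\bigl((c^2+C_1^{-2}+p^2)h\bigr).
\]
For small $c$ and large $C_1$, all sizes in $I$ are within $h_0/10$ of multiples of $h_0$. Some integer of $I$ is therefore missing.
\end{proof}

\subsection{Separation of scales}

\begin{prop}\label{prop:gap3}
If $\lambda\le\alpha(k)^2$, there is a gap at some depth $d\asymp\alpha(k)$.
\end{prop}
\begin{proof}
Here $\lambda=1/p$, $a=1$ and $u=qM/\lambda$, and $\alpha(k)$ is large. Take $d=\lfloor c\alpha(k)\rfloor$ with $c$ small. We show that only $O(u/\lambda)$ integers of $I_d$ are sizes.

\medskip\noindent\textbf{Step 1:} \emph{few groups with large cores.}
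We claim that there is an integer $D$, independent of $\F$, with $d\le D=O(d)$, such that $\B$ splits into $G\le\exp(\exp(O(d)))$ groups whose cores have size at least $k-D$. If $d\le c_2\lambda$, this follows from Lemma~\ref{lem:stability}.

Otherwise $pd>c_2$. By \eqref{eq:loss}, $X$ fails to cover $\B$ with probability at most $Lq$, for an integer $L\le\exp(O(pd))$. Choose $D=O(d)$ with $q_{k+D}\le q/(8L)$. If $2L$ members satisfied $|E\setminus E'|\ge D$ pairwise, then $X$ would miss one of them with probability at least $2Lq-\binom{2L}2q/(8L)>Lq$. So there are fewer than $2L$ members $E_0$ such that every $E\in\B$ has $|E\setminus E_0|<D$ for one of them.

Fix $E_0$, and suppose that $v\in E_0$ is omitted by such a nearby member $E$. The event that $X\cap E_0=\{v\}$ and $X\cap E=\emptyset$ has probability $\gtrsim pq\exp(-O(pD))$. These events are disjoint, so there are at most $\exp(O(d))$ such points $v$. Grouping the members $E$ according to $E_0$ and $E\cap E_0$ proves the claim.

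Let $K_1,\ldots,K_G$ be the cores. Let $\LL_i$ consist of the sets $E\setminus K_i$ with $E$ in group $i$; these have size at most $D$. For nonempty $I\subseteq[G]$, put $K_I=\bigcup_{i\in I}K_i$. We choose $c$ so that $D+6<\alpha(k)$.

\medskip\noindent\textbf{Step 2:} \emph{a free window.}
Put $j_0=A_{D+4}(3)$ and $j_{b+1}=A_3(j_b)$. The number $j_0$ exceeds a tower of twos of height $D$, so $j_0>2^{G+D+2}\lambda^2$. A \emph{witness} for the window $(j_b,j_{b+1}]$ is an inclusion-minimal cover of some $\LL_i$ whose size lies in the window, or a set $I$ for which $|K_I|-k$ lies in the window. A window without a witness is \emph{free}. We claim that some free window has $j_{b+1}\le\log_2k$.

Suppose that windows $0,\ldots,w-1$ have witnesses. We store one witness for each, in order, in a forest of the kind used by Erd\H{o}s and Rado \cite{ER}. On level $0$ there is one place for each set $I$ and one root place for each group. A witness $I$ goes to its own place, which is vacant. A cover $T$ of $\LL_i$ starts at root $i$. Whenever its current place is occupied by a cover $T'$, it moves to the child place indexed by $T\cap T'$. It settles in the first vacant place. If that place is on a level below $D$, we create child places indexed by the subsets of $T$.

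No cover needs to go beyond level $D$. Otherwise we have distinct minimal covers $T_0,\ldots,T_{D+1}$ of $\LL_i$ such that $R_l=T_l\cap T_{l'}$ is the same for all $l'>l$. Then $R_0\subseteq\cdots\subseteq R_D$, and the $D+1$ sets $T_l\setminus R_l$ are pairwise disjoint. Since $R_D$ is a proper subset of a minimal cover, some member of $\LL_i$ avoids it. That member meets every $T_l\setminus R_l$, although it has at most $D$ points. This is a contradiction.

Let $v_b\in\mathbb N^{D+1}$ list the numbers of vacant places on the levels after $b$ insertions. An insertion lowers one entry and can raise only the next, so the sequence is lexicographically decreasing. The entries of $v_b$ are at most $G+2^G+\sum_{l=1}^b2^{j_l}<j_{b+1}$. Lemma~\ref{lem:ack}(ii) gives
\[
j_{w+1}\le A_{D+4}(j_1)\le A_{D+5}(3)\le\log_2A_{D+6}(3)\le\log_2k.
\]
Thus $w$ is bounded, and taking it maximal proves the claim.

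\medskip\noindent\textbf{Step 3:} \emph{counting the sizes.}
Let $(j,j']$ be such a free window. The set $X$ fails to cover $\B$ exactly when, for some $i$, the event $\EE_i$ occurs that $X$ misses $K_i$ and does not cover $\LL_i$. Let $\EE_i'\supseteq\EE_i$ be the event that $X$ misses $K_i$ and contains no cover of $\LL_i$ of size at most $j$.

On $\EE_i'\setminus\EE_i$, the set $X$ covers $\LL_i$, but none of its subsets of size at most $j'$ does. Inspect members of $\LL_i$ successively, each avoiding the points found so far, and stop each inspection at the first point of $X$. The first $j'$ inspections must all find a point, whereas each fails with conditional probability at least $2^{-D}$. Hence
\[
\Pr(\EE_i'\setminus\EE_i)\le2^Dq(1-2^{-D})^{j'}.
\]

Expand $\Pr(\bigcup\EE_i')$ by inclusion--exclusion. The terms with $|K_I|>k+j'$ are at most $q_{k+j'}$, and we discard them. The total error from these two approximations is at most $qj\exp(-j'/j)$. As the window is free, every remaining term has $k-D\le|K_I|\le k+j$.

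By branching, each $\LL_i$ has at most $D^j$ minimal covers of size at most $j$. The union $U$ of all these covers, over all $i$, has size at most $H=2^{j^2}$. The event $\bigcap_{i\in I}\EE_i'$ says that $X$ misses $K_I$ and imposes a condition on its trace on $U\setminus K_I$. So $M$ times its probability has the form
\[
\sum_{l=0}^{H'}\nu_l\binom{N-|K_I|-H'}{r-l},
\]
with integers $0\le H'\le H$ and $0\le\nu_l\le2^H$. There are at most $2^{2H^2}$ such expressions. There are therefore at most $2^{H^3}\le j'$ signed sums of at most $2^G$ of them.

Finally, $|\B|\le Gn^D\le k^{O(d)}$. Thus the families for which this window is free have at most
\[
j'\bigl(2qMj\exp(-j'/j)+k^{O(d)}\bigr)\le qM/j'+k^{O(d)}
\]
different sizes. Sum over the windows with $j'\le\log_2k$. Since $j_1>\lambda^2$ and $qM=\binom{N-k}r\ge2^r$, the total is $O(u/\lambda)$.
\end{proof}

\section{Families of Prescribed Size}

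\subsection{Blocks and arrays}

An \emph{array} $\Gamma$ consists of $m(\Gamma)\ge1$ disjoint linearly ordered subsets of $V$, called \emph{rows}, a \emph{level} $e(\Gamma)\in\{0,\ldots,t-1\}$, and an \emph{ideal} $\OO$. The ideal is a nonempty set of vectors $g\in\mathbb N^{m(\Gamma)}$, closed downwards in the coordinatewise order. It must lie in the \emph{box} of vectors whose entries are smaller than the lengths of the corresponding rows. The \emph{degree} $|g|$ is the sum of the entries.

Let $R_g$ consist of the first $g_i$ points of row $i$, for all $i$. For $g$ in the box, let $Z_g$ consist of the next point of each row. For a set $Q$, let $g(Q)$ be the largest vector with $R_{g(Q)}\subseteq Q$. We say that $Q$ \emph{activates} $\Gamma$ if $g(Q)\notin\OO$. This happens exactly when $Q$ meets $Z_g$ for every $g\in\OO$. Indeed, if $Q$ misses $Z_g$ then $g(Q)\le g$, and if $g(Q)\in\OO$ then $Q$ misses $Z_{g(Q)}$.

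Take some arrays, at least one of them of level $0$, an integer $\sigma\ge0$, a set $P$ of size $\sigma+k-2$, and \emph{blocks} $Y_1,\ldots,Y_t$, all pairwise disjoint in $V$, such that
\begin{equation}\label{eq:blocks}
|Y_i|=k-(i-1)-\sigma-\sum_{e(\Gamma)<i}m(\Gamma)\ge s.
\end{equation}
A $k$-set of \emph{type $i$} consists of the block $Y_i$, one point of each earlier block, $\sigma$ points of $P$, and one set $Z_g$ with $g\in\OO$ from each array of level less than $i$. Let $\B$ consist of all sets of types $1,\ldots,t$, and put
\[
\F=\B\cup\Bigl\{\{1\}\cup Q:\ Q\in\tbinom Vr\text{ covers }\B\Bigr\}.
\]

\begin{lem}\label{lem:maximal}
A set $Q$ covers $\B$ if and only if it meets every block, or else, with $Y_i$ the first block it misses, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $Q$ contains a block $Y_l$ with $l<i$;
\item[\rm(b)] $Q$ activates an array of level less than $i$;
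\item[\rm(c)] $|Q\cap P|\ge k-1$.
\end{enumerate}
Suppose that, for every array $\Gamma$, each minimal vector of $\mathbb N^{m(\Gamma)}\setminus\OO$ has degree between $t-e(\Gamma)$ and $k-1-e(\Gamma)$. Then $\F$ is maximal intersecting and $\tau(\F)=s$.
\end{lem}
\begin{proof}
If $Y_i$ is the first block missed, $Q$ meets all sets of smaller type. Each of (a)--(c) makes it meet all sets of type at least $i$. If none holds, a set of type $i$ can be chosen to avoid $Q$. This proves the criterion.

Sets of types $l\le i$ meet in $Y_l$, so $\F$ is intersecting. By the criterion, every cover of $\B$ has at least $t$ points. Moreover, it contains a cover of size at most $k-1$, of one of four kinds:
\begin{itemize}
\item a transversal of the blocks;
\item a block $Y_l$ with one point of each earlier block;
\item a set $R_g$, with $g$ minimal outside the ideal of an array $\Gamma$, together with one point of each of the first $e(\Gamma)$ blocks;
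\item $k-1$ points of $P$.
\end{itemize}
If $E\in\binom Vk\setminus\B$, then $V\setminus E$ covers $\B$. It therefore contains a cover of size exactly $r$, and $E$ cannot be added to $\F$. Sets containing $1$ cannot be added either, by definition.

The point $1$ and a transversal of the blocks cover $\F$. A smaller cover cannot contain $1$, since $\tau(\B)\ge t$. A set of at most $t$ points of $V$ misses a transversal of the blocks, and hence misses a member of $\F$. Thus $\tau(\F)=s$.
\end{proof}

\subsection{The choice of arrays}

Let $\eta>0$ be small in terms of $s,\varepsilon$, and let $\Lambda$ be large in terms of $s,\eta$. Put
\[
m=\bigl\lceil\Lambda(\sqrt\lambda+\sqrt{n/k^t})\bigr\rceil,\qquad
\mu=\alpha(k)+100t,\qquad J=10t+3.
\]
In the rest of this section we assume that $m\le\eta\lambda$. In particular $mp\le\eta a$. Considering $\lambda=k$ and $\lambda=1/p$ separately, we have
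\begin{equation}\label{eq:m}
m^2\ge\Lambda^2\lambda,\qquad m^2p\lambda^{t-1}\ge\Lambda^2,\qquad m^{2t}p\ge\Lambda^2.
\end{equation}

For every pair $(e,j)$ with $0\le e<t$, $j\ge2$ and $t\le e+j<J$, take a \emph{small array} of level $e$ with $m$ rows of length $j+1$. Its ideal will consist of all vectors of degree less than $j$ and some vectors of degree $j$. It satisfies the condition of Lemma~\ref{lem:maximal}.

We also take one \emph{deep array} of level $0$. It has $m$ \emph{digit rows} of length $J+1$, two sets of $\mu$ \emph{tag rows} of length $\lceil\sqrt k\rceil$, and three \emph{filler rows} of length $k$.

Define tags $\theta_i\in\mathbb N^{2\mu}$ for $J\le i<k$. For $i\le16\mu^2$, use distinct $0$--$1$ vectors with three ones, supported on the first set of tag rows. There are enough of them because $\binom\mu3\ge16\mu^2$. For $i>16\mu^2$, put the vector $v_i$ of Lemma~\ref{lem:ack}(i) on the second set, so that $|\theta_i|\le i/4$. Then
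\begin{equation}\label{eq:tags}
\theta_i\not\le\theta_{i'}\quad\text{coordinatewise, whenever }i<i'.
\end{equation}

Consider the vectors of degree $i$ with tag part $\theta_i$, with exactly $2t$ nonzero digit entries, all equal to $5$, and with the first two filler entries divisible by $5$. There are at least $\binom m{2t}\ge20/p$ of them, and $\gtrsim k^2/p$ if $i>k/2$. Distinct such vectors of equal degree have $\ell_1$-distance at least $10$. From among them we can choose sets $\Omega_i$ of \emph{switches} with
\[
|\Omega_i|=\Bigl\lceil\frac{5n}{k-i}\Bigr\rceil\quad(J\le i\le k-2),\qquad
|\Omega_{k-1}|=3n+\sum_{i=J}^{k-2}|\Omega_i|=O(n\log k).
\]
Call $n$ of the switches in $\Omega_{k-1}$ \emph{double} and the others \emph{single}. For a double switch $\omega$, obtain $\omega^+$ by adding $1$ to its third filler entry. The immediate predecessors of $\omega^+$ other than $\omega$ are its \emph{companions}.

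Let $\OO^+$ consist of all single switches, all companions, and all vectors in the box that have degree at most $k-2$ and do not dominate a switch. Obtain $\OO^-$ from $\OO^+$ by deleting the vectors with at least $J$ nonzero digit entries. By \eqref{eq:tags}, both are ideals, and every vector strictly below a switch lies in $\OO^-$.

\begin{lem}\label{lem:deep}
Start with an ideal between $\OO^-$ and $\OO^+$. Add any switches of degree at most $k-2$, add any pairs $\{\omega,\omega^+\}$ with $\omega$ double, and delete any single switches. The result is an ideal $\OO$ satisfying the condition of Lemma~\ref{lem:maximal}.
\end{lem}
\begin{proof}
The result is closed downwards and contains all vectors of degree less than $J$. Suppose that $g$ is minimal outside $\OO$ and $|g|\ge k$. Its immediate predecessors belong to $\OO$ and have degree at least $k-1$. Each of them is therefore within distance $2$ of a switch in $\Omega_{k-1}$. In particular, $g$ has two nonzero entries, and so two immediate predecessors. These are at distance $2$ from each other, so they belong to the same switch $\omega$. They have equal degree, which forces $\omega$ to be double and $g=\omega^+$. But then $\omega\in\OO$, and hence $\omega^+\in\OO$, a contradiction.
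\end{proof}

\subsection{Adjusting the size}

Put $x=|Y_t|$. By \eqref{eq:blocks}, every block has size between $x$ and $x+O(m)$. Varying $\sigma$, we let $x$ run from $x_0=\lceil\eta\lambda\rceil$ to its largest possible value $x_1=k-O(m+\mu)$.

\begin{prop}\label{prop:interval}
Every integer $z$ with $\varepsilon\Phi(k)\le z\le\Phi(x_1)$ is the size of a maximal intersecting family with covering number $s$.
\end{prop}
\begin{proof}
All blocks, arrays and sets $P$ that we use fit into a set $W$ of $O(k)$ points. So $|\B|$ and the number of subsets of $W$ are $2^{O(k)}$. Since $qM\ge(2p)^{-r}$, both are smaller than $p^{2J}qM$. They are negligible in all estimates of Steps 1--3.

Call a set $Q$ \emph{quiet} if it misses the second point of every digit row and the first point of every filler row, and contains no entire tag row. Then $g(Q)\in\OO^+$ in the deep array. Requiring $X$ to be quiet costs only a constant factor in the applications of Lemma~\ref{lem:basic}(ii) below. Indeed, it forbids $O(1/p)$ more points, and the conditional probability of containing a tag row is at most $2\mu(2p)^{\sqrt k}<1/2$.

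\medskip\noindent\textbf{Step 1:} \emph{the blocks.}
Give each small array its largest ideal and the deep array the ideal $\OO^+$. Unless $X\subseteq W$, activating the deep array requires an entire row or the digit part of a switch. This has probability at most
\[
m(2p)^{J+1}+2\mu(2p)^{\sqrt k}+m^{2t}(2p)^{10t}=O(p^{t+1}).
\]
The probability of containing a block is also $O(p^{t+1})$. The probability of meeting the first $e$ blocks and activating the small array $(e,j)$ is $O(a^e(mp)^j)=O(\eta a^t)$. For $x=x_0$, the probability of meeting every block is $O(\eta a^t)$. So Lemma~\ref{lem:maximal} gives $|\F|\le\varepsilon\Phi(k)$ at $x=x_0$. At $x=x_1$ we have $|\F|\ge\Phi(x_1)$.

Increase $x$ by one. A new cover $X\not\subseteq W$ misses some old block $Y_i$ and contains its new point. In addition, it meets all other blocks, or contains a block, or meets the first $e$ blocks and activates a small array of level $e\ge i$. Since $e+j\ge t$ for each small array, there are $O(pa^{t-1}q_xM)$ new covers. Fix the largest $x$ for which $|\F|\le z$. Then
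\[
0\le z-|\F|=O(pa^{t-1}q_xM).
\]

\medskip\noindent\textbf{Step 2:} \emph{the small arrays.}
In this step and the next, implicit constants may depend on $\eta$, but not on $\Lambda$. Put $\psi(e,j)=p^ja^eq_xM$.

Deleting a vector $g$ of degree $j$ from the array $(e,j)$ raises $\cov(\B)$ by $\asymp\psi(e,j)$, whatever the ideals of the other small arrays are. For the upper bound, a new cover contains $R_g$, meets the first $e$ blocks and misses a later block. For the lower bound, count the quiet sets that contain $R_g$, meet each of the first $e$ blocks while missing a fixed point of it, and miss $Z_g$, $Y_{e+1}$ and the first point of every row of the other small arrays. All these sets are new covers.

Order the pairs $(e,j)$ by increasing $e+j$, and by decreasing $e$ when the sums agree. The first pair is $(t-2,2)$, or $(0,2)$ if $t=1$. The successor of $(e,j)$ is $(e-1,j+1)$ if $e>0$, and $(t-1,j+2-t)$ if $e=0$. Hence each $\psi(e,j)$ is either $1/\lambda$ or $p\lambda^{t-1}$ times the preceding one, where the first is compared with $pa^{t-1}q_xM$.

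Each small array has $\gtrsim m^2$ vectors of top degree. By \eqref{eq:m}, deleting all of them would raise $|\F|$ by $\gtrsim\Lambda^2$ times the preceding value of $\psi$. Process the arrays in order, each time deleting vectors as long as $|\F|$ stays at most $z$. For large $\Lambda$, induction shows that we never exhaust an array, and that after processing $(e,j)$ we have $z-|\F|=O(\psi(e,j))$. At the end,
\[
0\le z-|\F|=O(p^{J-1}q_xM).
\]

\medskip\noindent\textbf{Step 3:} \emph{the deep array.}
Everything except the deep ideal is now fixed. Let $\mathcal D$ consist of the subsets of $V$ that miss some block and, with $Y_i$ the first block missed, contain no earlier block and activate no small array of level less than $i$. These are the sets that fail to cover $\B$ once $P$ and the deep array are removed from all its members. So $\mathcal D$ is closed downwards, and membership in it does not depend on the points of the deep array.

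For a vector $g$ in the deep box with $|g|=i\ge1$, let $w_i$ count the $(r-i)$-subsets of $V\setminus(R_g\cup Z_g)$ that lie in $\mathcal D$. This number depends only on $i$. By Lemma~\ref{lem:maximal}, deleting $g$ from the deep ideal raises $\cov(\B)$ by exactly $w_i$. We have
\[
w_k=0,\qquad w_{k-1}=1,\qquad 2\le w_{k-2}\le n.
\]
Split the sets counted by $w_{i-1}$ according to whether they contain a fixed available point of the deep array. Exactly $w_i$ of them do. By double counting in $\mathcal D$, at most $Nw_i/(k-i)$ do not. Thus
\begin{equation}\label{eq:ratio}
w_i\le w_{i-1}\le\frac{2n}{k-i}\,w_i\qquad(2\le i\le k-1).
\end{equation}

Replacing $\OO^+$ by $\OO^-$ raises $\cov(\B)$ by $\gtrsim m^Jp^Jq_xM\ge\Lambda^2p^{J-1}q_xM$. To see this, count the quiet sets that contain the first points of exactly $J$ digit rows, miss $Y_1$, and miss the first point of every row of the small arrays. Pass from $\OO^+$ towards $\OO^-$ by deleting one maximal vector at a time, and stop as soon as $|\F|\ge z$. Each deleted vector has degree at least $J$, and $|\B|$ only decreases. So now
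\[
0\le|\F|-z<w_J.
\]

\medskip\noindent\textbf{Step 4:} \emph{the exact size.}
For $J\le i\le k-2$, add $n_i\le|\Omega_i|$ switches of degree $i$. Add $b\le n$ pairs $\{\omega,\omega^+\}$, and delete $\sum n_i+2b$ single switches; there are enough of them. The number of vectors in the deep ideal is unchanged, and hence so is $|\B|$. Therefore $|\F|$ decreases by exactly
\[
\sum_{i=J}^{k-2}n_iw_i+b-\Bigl(\sum_{i=J}^{k-2}n_i+2b\Bigr)=\sum_{i=J}^{k-2}n_i(w_i-1)-b.
\]

Choose the $n_i$ greedily in increasing order of $i$, starting from the remainder $|\F|-z$. At stage $i$, divide the current remainder by $w_i-1$ and round down, except that we round up at $i=k-2$. Then $n_J\le1$. For $i>J$ the remainder is less than $w_{i-1}$, so \eqref{eq:ratio} and $w_i\ge2$ give
\[
n_i\le\frac{4n}{k-i}+1\le|\Omega_i|.
\]
The final rounding overshoots by less than $w_{k-2}\le n$, and we let $b$ be this excess. Now $|\F|=z$. Lemmas~\ref{lem:maximal} and~\ref{lem:deep} complete the proof.
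\end{proof}

\section{Proof of the Main Results}

\subsection{The last gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $\eta$ and $\Lambda$ as in Section~5, and then choose $C$ large. We may assume that $C\delta<k$, since otherwise there is nothing to prove. If $\lambda=k$, then $m\le\Lambda\delta+1\le\eta\lambda$. If $\lambda=n/k$, then $m\le2\Lambda\sqrt\lambda+1\le\eta\lambda$. So Proposition~\ref{prop:interval} applies, and $x_1=k-O(m+\mu)\ge k-C\delta$.

(ii) We have $\delta\asymp\max\{\alpha(k),\rho^{-1/2},\sqrt{n/k^t}\}$. Proposition~\ref{prop:gap1} always gives a gap at depth $\asymp\rho^{-1/2}$. If Proposition~\ref{prop:gap2} does not apply, then $\sqrt{n/k^t}=O(\rho^{-1/2})$. If Proposition~\ref{prop:gap3} does not apply, then $\alpha(k)<\sqrt\lambda\le\rho^{-1/2}$. Hence one of the three propositions gives a gap at a depth $d\gtrsim\delta$. The missing integer lies between $\Phi(k)/2$ and $\Phi(k-d)$.
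\end{proof}

\subsection{The density threshold}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Apply Lemma~\ref{lem:maximal} with $\sigma=0$ and a single array of level $0$, having one row of length $s$ and ideal $\{0,\ldots,t\}$. This gives $f(n,k,s)\ge\Phi(k-t)$. Lemmas~\ref{lem:hub} and~\ref{lem:stability} give $f(n,k,s)\le\Phi(k)+O(p^{t+2}M)$. By \eqref{eq:Phi},
\[
f(n,k,s)=(1+o(1))\Phi(k).
\]

Fix $\varepsilon>0$. If $n=o(k^{s+1})$, then $\delta=o(k)$. By Theorem~\ref{thm:main}(i) and \eqref{eq:Phi}, the set $S_s(n,k)$ has at least $(1-\varepsilon-o(1))\Phi(k)$ elements.

Suppose instead that $n/k^{s+1}\to\infty$. Then $k^{t+1}p\to0$ and $\Phi(k)\asymp k^th$. Use Lemma~\ref{lem:hub}, and then Lemma~\ref{lem:integer} with $\mathcal K=\{\emptyset\}$ and $L=k^t$. Every element of $S_s(n,k)$ above $\varepsilon\Phi(k)$ has the form $\nu h+O(k^{t+1}ph)$ with an integer $0\le\nu\le k^t$. There are $o(k^th)$ such integers, so $|S_s(n,k)|\le(\varepsilon+o(1))\Phi(k)$.

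Letting $\varepsilon\to0$ proves both assertions.
\end{proof}

\end{document}
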